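\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\bQ}{\underline{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Symmetric subrank versus subrank: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subrank of a form is the size of the largest diagonal tensor obtained from its polarization by a linear substitution in each argument; for the symmetric subrank, these substitutions must agree. Shitov showed that the two numbers can differ. We determine how far apart they can be. For complex forms of degree $d\geq 3$ in $n$ variables there is a sharp threshold at subrank $\frac{2d-2}{2d-1}n$. Above it, the symmetric subrank obeys a linear lower bound that is optimal up to lower-order terms. Below it, a form of linear subrank can have symmetric subrank, and even symmetric border subrank, of order $n^{1/(d-1)}$, and no smaller order occurs. Along the way we show that the formula of Biaggi--Draisma--de Nooij--van Santen for the generic symmetric subrank already holds for general forms of any superlinear Waring rank. We also find the largest order of the gap between symmetric subrank and symmetric border subrank, and all degrees and values for which there is no gap.
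\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We fix an integer $d\geq 3$ and write $V$ for a complex vector space of dimension $n$. A \emph{form} is an element $f\in S^dV^*$, viewed as a homogeneous polynomial function on $V$. Its \emph{polarization} is the symmetric $d$-linear function $T_f$ on $V$ with $T_f(v,\dots,v)=f(v)$. The form $I_r:=x_1^d+\dots+x_r^d$ on $\CC^r$ is the \emph{unit tensor}. A statement holds for a \emph{general} point of an irreducible variety if it holds on a dense Zariski-open subset. Implied constants depend only on $d$ unless stated otherwise, and we abbreviate
\[
\rho_n:=(d!\cdot n)^{1/(d-1)}.
\]

\subsection{Three notions of subrank}

\begin{definition}
Let $f\in S^dV^*$. The \emph{subrank} $Q(f)$ is the largest $r$ for which there are linear maps $\varphi_1,\dots,\varphi_d:\CC^r\to V$ with
\begin{equation}\label{eq:subrank}
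T_f(\varphi_1x_1,\dots,\varphi_dx_d)=\sum_{i=1}^r x_{1,i}\cdots x_{d,i}
\quad\text{for all }x_1,\dots,x_d\in\CC^r.
\end{equation}
The \emph{symmetric subrank} and the \emph{symmetric border subrank} are
\begin{align*}
Q_s(f)&:=\max\{r\mid I_r=f\circ\varphi\text{ for some }\varphi\in\Hom(\CC^r,V)\},\\
\bQ_s(f)&:=\max\{r\mid I_r\in\overline{\{f\circ\varphi\mid\varphi\in\Hom(\CC^r,V)\}}\}.
\end{align*}
\end{definition}

These notions are due to Strassen \cite{Strassen87}, to Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ}, and to Biaggi, Draisma, de Nooij and van Santen \cite{BDNS}, respectively. Both $Q(f)$ and $\bQ_s(f)$ lie between $Q_s(f)$ and $n$. For a general form, $Q_s(f)=(1+o(1))\rho_n$ and $\bQ_s(f)=O(n^{1/(d-1)})$ by \cite[Theorems 1.2 and 1.5]{BDNS}. These results follow earlier work on ordinary tensors \cite{DMZ,BCDR}. Our subject is how the three numbers are related for an \emph{arbitrary} form.

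\subsection{Comon's problem for subrank}

The analogue of Comon's conjecture for subrank asserts that $Q(f)=Q_s(f)$. It holds asymptotically for high Kronecker powers of $f$ \cite{CFTZ}, but Shitov found a counterexample to the exact statement \cite{Shitov}. To our knowledge, it was not known whether the ratio $Q(f)/Q_s(f)$ is bounded. Our main result describes the worst case.

\begin{thm}\label{thm:threshold}
Fix $0<\alpha\leq 1$, and let $\mu(n)$ be the least symmetric subrank of a form $f\in S^dV^*$ with $Q(f)\geq\alpha n$. For $n\to\infty$ we have
\[
\mu(n)=
\begin{cases}
\Theta\bigl(n^{1/(d-1)}\bigr) & \text{if }\alpha<\frac{2d-2}{2d-1},\\[4pt]
\bigl((2d-1)\alpha-(2d-2)\bigr)\,n+O\bigl(n^{1/(d-1)}\bigr) & \text{if }\alpha>\frac{2d-2}{2d-1},
\end{cases}
\]
with implied constants depending on $d$ and $\alpha$. The same holds for the least symmetric border subrank.
\end{thm}

For instance, a cubic of subrank $0.81\,n$ specializes to a diagonal form in at least $0.05\,n$ variables. A cubic of subrank at least $0.79\,n$, however, need not even degenerate to a diagonal form in more than $O(\sqrt n)$ variables. Theorem~\ref{thm:threshold} follows from the next two statements.

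\begin{thm}\label{thm:lower}
There is a constant $c_d>0$ such that every $f\in S^dV^*$ satisfies
\begin{enumerate}
\item $Q_s(f)\geq(2d-1)\,Q(f)-(2d-2)\,n$;
\item $Q_s(f)\geq c_d\cdot\max\{Q(f),\bQ_s(f)\}^{1/(d-1)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:upper}
Let $1\leq r\leq n$ and $\tau:=(2d-1)r-(2d-2)n$. There is a form $f\in S^dV^*$ with $Q(f)\geq r$ and
\[
\bQ_s(f)\leq\max\{\tau,0\}+O\bigl(r^{d/(2d-2)}\bigr).
\]
If $|\tau|\geq\varepsilon r$ with $0<\varepsilon\leq 1$, then the error term is $O(\varepsilon^{-1}r^{1/(d-1)})$. If $r\geq n/2$, then $f$ can be chosen to define a smooth hypersurface.
\end{thm}

Part (2) of Theorem~\ref{thm:lower} is a short deduction from work of Starr \cite{Starr}. The new content is in part (1) and in Theorem~\ref{thm:upper}.

\subsection{General forms of given Waring rank}

The main step towards Theorem~\ref{thm:upper} is an analysis of general sums of $R$ powers. As $R$ grows, these forms interpolate between the unit tensor and the general form.

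\begin{thm}\label{thm:waring}
Let $R\geq n$ and $f=\ell_1^d+\dots+\ell_R^d$ with general $\ell_1,\dots,\ell_R\in V^*$.
\begin{enumerate}
\item If $R\leq 2n$, then $2n-R\leq Q_s(f)\leq\bQ_s(f)\leq 2n-R+O(n^{d/(2d-2)})$.
\item If $R>2n$, then
\[
(1-o(1))\rho_n\leq Q_s(f)\leq\frac{R(\rho_n+2)}{R-2n}
\quad\text{and}\quad
\bQ_s(f)\leq\frac{2R(\rho_n+2)}{R-2n}+1,
\]
where $o(1)$ refers to $n\to\infty$ and is uniform in $R$.
\item $Q(f)\geq\lfloor(dn-R)/(d-1)\rfloor$.
\end{enumerate}
\end{thm}

In particular, $Q_s(f)/\rho_n\to1$ as soon as $n$ and $R/n$ tend to infinity. Taking $R$ to be the generic Waring rank, which has order $n^{d-1}$, one recovers \cite[Theorem 1.2]{BDNS} over $\CC$. The dimension count used there and in \cite{DMZ} relies on the restriction of $f$ to a fixed subspace being an arbitrary form, with all values equally constrained. For sums of few powers this fails, because the terms can cancel in many ways. We replace it by a bound on the dimension of the variety of all such cancellations; see Section~\ref{sec:waring}.

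\begin{re}
For $(2+\varepsilon)n\leq R\leq(d-\varepsilon)n$, the theorem shows that the \emph{general} sum of $R$ powers violates the subrank analogue of Comon's conjecture by the largest possible order. For example, if $n$ is even, then a general sum of $5n/2$ cubes has $Q(f)\geq\lfloor n/4\rfloor$ and $Q_s(f)\leq5(\sqrt{6n}+2)$.
\end{re}

\subsection{Symmetric subrank versus symmetric border subrank}

Call a subspace of $V$ \emph{isotropic} for $f$ if $f$ vanishes on it, and let $\iso(f)$ be the largest dimension of such a subspace. Thus $n-\iso(f)$ is the slice rank of $f$. All the upper bounds on $\bQ_s$ above go through the following inequality.

\begin{thm}\label{thm:iso}
Every form $f$ satisfies $\bQ_s(f)\leq 2\iso(f)+1$.
\end{thm}

By \cite[Theorem 1.7]{BDNS}, we have $Q_s(f)=\bQ_s(f)$ for cubics with $\bQ_s(f)\leq3$ and for quartics with $\bQ_s(f)\leq2$. The same paper exhibits a quintic with $Q_s(f)=1$ and $\bQ_s(f)=2$, and reports that no example with a gap was found in degree $3$ or $4$. We show that the list of cases without a gap is complete, and that the exponent in Theorem~\ref{thm:lower}(2) is optimal for $\bQ_s$ as well.

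\begin{thm}\label{thm:border}\leavevmode
\begin{enumerate}
\item For every $k\geq1$ there is a form $f$ in $n=3k$ variables with $\bQ_s(f)\geq2n/3$ and $Q_s(f)\leq\rho_n$.
\item Let $r\geq2$. The implication $\bQ_s(f)=r\Rightarrow Q_s(f)=r$ holds for all forms of degree $d$ if and only if $(d,r)\in\{(3,2),(3,3),(4,2)\}$.
\end{enumerate}
\end{thm}

Two questions remain open. At the critical value $\alpha=\frac{2d-2}{2d-1}$, we only place the order of $\mu(n)$ between $n^{1/(d-1)}$ and $n^{d/(2d-2)}$. And we do not know whether there is a $\beta<1$ such that $\bQ_s(f)\geq\beta n$ forces $Q_s(f)$ to be linear in $n$.

\section{Linear sections of the unit tensor}

Two terms of the unit tensor cancel on the hyperplane $x_j=\zeta x_i$ whenever $\zeta^d=-1$. The facts in this section exploit that there is more than one such $\zeta$.

\begin{lem}\label{lem:pairs}
Let $N\subseteq\CC^s$ be a subspace of dimension $k\leq s/2$, and let $p_1,p_2$ be a basis of $(\CC^2)^*$. After a permutation of the coordinates, there are $\epsilon_1,\dots,\epsilon_k\in\{1,2\}$ such that the linear forms $p_{\epsilon_i}(x_i,x_{k+i})$, $i=1,\dots,k$, have no common zero in $N\setminus\{0\}$.
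\end{lem}

\begin{proof}
Order the coordinates so that $x_1\wedge\dots\wedge x_k$ is nonzero on $N$. Write each $x_i$ as a linear combination of $p_1(x_i,x_{k+i})$ and $p_2(x_i,x_{k+i})$, and expand the wedge product. At least one of the resulting terms is nonzero on $N$.
\end{proof}

\begin{prop}\label{prop:unit}\leavevmode
\begin{enumerate}
\item If the space of linear relations among $\ell_1,\dots,\ell_s\in V^*$ has dimension $k$, then $Q_s(\ell_1^d+\dots+\ell_s^d)\geq s-2k$.
\item If $N\subseteq\CC^s$ is isotropic for $I_s$, then there is an isotropic subspace $\Pi$ for $I_s$ with $\dim\Pi=\lfloor s/2\rfloor$ and $\Pi\cap N=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta_1\neq\zeta_2$ be $d$-th roots of $-1$.

In (1) we may assume $k\leq s/2$. Apply Lemma~\ref{lem:pairs} to $N=\{\gamma\mid\sum_i\gamma_i\ell_i=0\}$ and $p_j(u,v)=u+\zeta_jv$. We claim that the forms
\[
\ell_{k+i}-\zeta_{\epsilon_i}\ell_i\quad(1\leq i\leq k),\qquad\ell_j\quad(2k<j\leq s)
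\]
are linearly independent. Indeed, a relation among them gives a vector $\gamma\in N$ with $\gamma_i+\zeta_{\epsilon_i}\gamma_{k+i}=0$ for all $i\leq k$, so $\gamma=0$. Hence there is a linear map $\varphi:\CC^{s-2k}\to V$ under which the first $k$ of these forms pull back to zero and the others pull back to the coordinates. It transforms $\sum_i\ell_i^d$ into $I_{s-2k}$.

In (2) we have $k:=\dim N\leq s/2$, because $I_s$ has slice rank $\lceil s/2\rceil$ \cite[Proposition 2.1]{BDNS}. Apply Lemma~\ref{lem:pairs} with $p_j(u,v)=v-\zeta_ju$. Define $\Pi$ by the equations $x_{k+i}=\zeta_{\epsilon_i}x_i$ for $i\leq k$, by similar equations that pair off the remaining coordinates, and by $x_s=0$ if $s$ is odd.
\end{proof}

\section{Lower bounds on the symmetric subrank}

In this section we prove Theorem~\ref{thm:lower}. Let $f\in S^dV^*$ and $r=Q(f)$, and choose $\varphi_1,\dots,\varphi_d$ as in \eqref{eq:subrank}. These maps are injective. Put $U_j:=\im\varphi_j$, and let $a_{j,1},\dots,a_{j,r}$ be the basis of $U_j^*$ dual to $\varphi_je_1,\dots,\varphi_je_r$. Then
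\begin{equation}\label{eq:frames}
T_f(u_1,\dots,u_d)=\sum_{i=1}^ra_{1,i}(u_1)\cdots a_{d,i}(u_d)\qquad(u_j\in U_j).
\end{equation}

\subsection{The linear bound}

\begin{lem}\label{lem:proportional}
For all $i$ and all $j\neq l$, the restrictions of $a_{j,i}$ and $a_{l,i}$ to $U_j\cap U_l$ are linearly dependent.
\end{lem}

\begin{proof}
In \eqref{eq:frames}, take $u_k=\varphi_ke_i$ for every $k\notin\{j,l\}$. Since $d\geq3$, there is at least one such $k$, and the right-hand side becomes $a_{j,i}(u_j)\,a_{l,i}(u_l)$. By the symmetry of $T_f$, this bilinear form is symmetric on $U_j\cap U_l$.
\end{proof}

The lemma makes $f$ a sum of at most $r$ powers on $U_1\cap\dots\cap U_d$. Some terms may vanish there. The point of the next proof is that lost terms are compensated by a drop in the number of relations among the others.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Put $c:=n-r$ and $U:=U_1\cap\dots\cap U_d$. Define
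\[
J_i:=\{j\mid a_{j,i}|_U=0\}\subseteq\{1,\dots,d\},\qquad G:=\{i\mid J_i=\emptyset\}.
\]
By Lemma~\ref{lem:proportional} and \eqref{eq:frames} we have $f|_U=\sum_{i\in G}\ell_i^d$, where $\ell_i$ is a nonzero multiple of $a_{j,i}|_U$ for every $j$. Let $\nu$ be the dimension of the space of linear relations among the $\ell_i$, $i\in G$. We will show that
\begin{equation}\label{eq:nu}
\nu\leq(d-1)c-\tfrac12(r-|G|).
\end{equation}
Proposition~\ref{prop:unit}(1) then gives $Q_s(f)\geq|G|-2\nu\geq r-2(d-1)c$, which is the assertion.

Fix $j$. For $l\neq j$, let $M_l\subseteq U_j^*$ be the annihilator of $U_j\cap U_l$. Then $\dim M_l\leq c$, and $M:=\sum_{l\neq j}M_l$ is the annihilator of $U$. Consider the subspaces
\[
Z':=\langle a_{j,i}\mid j\in J_i,\ |J_i|<d\rangle\ \subseteq\ Z:=\langle a_{j,i}\mid j\in J_i\rangle\ \subseteq\ M.
\]
The space of relations among the $\ell_i$ is isomorphic to $M\cap\langle a_{j,i}\mid i\in G\rangle$, which meets $Z$ trivially. So $\nu\leq\dim M/Z$.

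Suppose that $j\in J_i$ and $l\notin J_i$. By Lemma~\ref{lem:proportional}, on $U_j\cap U_l$ the form $a_{j,i}$ is a scalar multiple of the nonzero form $a_{l,i}$. Restricting to $U$ shows that the scalar is zero. Hence $a_{j,i}\in M_l\cap Z'$, and therefore
\[
\dim M/Z'\leq\sum_{l\neq j}\dim M_l/(M_l\cap Z')\leq(d-1)c-\sum_{i\,:\,j\in J_i}(d-|J_i|).
\]
Since $\dim Z/Z'$ is the number of $i$ with $|J_i|=d$, we obtain
\[
\nu\leq(d-1)c-\sum_{i\,:\,j\in J_i}\max\{d-|J_i|,1\}.
\]
Now average over $j=1,\dots,d$. Each $i\notin G$ contributes
\[
\frac{|J_i|\cdot\max\{d-|J_i|,1\}}{d}\geq\frac{d-1}{d}\geq\frac12
\]
to the averaged sum, and \eqref{eq:nu} follows.
\end{proof}

\subsection{The polynomial bound}

Let $b(f)$ be the \emph{Birch rank} of $f$, that is, the codimension in $V$ of the cone $\Sigma(f):=\{v\mid df_v=0\}$. The next lemma combines well-known comparisons of subrank, geometric rank and Birch rank; see \cite{KMZ,KLP}. We include the short proof.

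\begin{lem}\label{lem:birch}
We have $\bQ_s(f)\leq b(f)$ and $Q(f)\leq2^{d-1}b(f)$. Moreover, if $f\circ\varphi=I_q$, then $\varphi^{-1}(\Sigma(f))=0$.
\end{lem}

\begin{proof}
By the chain rule, $\varphi^{-1}(\Sigma(f))\subseteq\Sigma(f\circ\varphi)$. As $\Sigma(I_q)=0$, this gives the last statement. The condition $\Sigma(g)=0$ is open in $g$. So for $q=\bQ_s(f)$, some $\varphi:\CC^q\to V$ has $\varphi^{-1}(\Sigma(f))=0$, and this forces $q\leq b(f)$.

Let $\Sigma_0$ be an irreducible component of $\Sigma(f)$ of codimension $b(f)$. Consider the set $X$ of all $(u_1,\dots,u_{d-1})\in U_1\times\dots\times U_{d-1}$ such that $\sum_{j\in S}u_j\in\Sigma_0$ for every nonempty $S\subseteq\{1,\dots,d-1\}$. Each of these conditions defines an irreducible cone of codimension $b(f)$ in $V^{d-1}$. So $X$ has codimension at most $2^{d-1}b(f)$ in $U_1\times\dots\times U_{d-1}$. By the polarization identity, $T_f(u_1,\dots,u_{d-1},\cdot)=0$ on $X$. By \eqref{eq:frames}, the $r$ products $a_{1,i}(u_1)\cdots a_{d-1,i}(u_{d-1})$ therefore vanish on $X$, and their common zero set has codimension $r$.
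\end{proof}

We use the following result on Fano varieties.

\begin{thm}[{\cite[Proposition 1.3]{Starr}}]\label{thm:starr}
Let $X\subseteq\PP^N$ be a smooth complex hypersurface of degree $d$. If $N\geq\binom{d+k-1}{k}+k$, then the variety of $k$-planes in $X$ has an irreducible component of the expected dimension $(k+1)(N-k)-\binom{d+k}{k}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Put $b:=b(f)$. Nonzero forms have $Q_s\geq1$. So by Lemma~\ref{lem:birch} it suffices to show that $Q_s(f)\geq q$ whenever $b\geq\binom{q+d-2}{d-1}+q$.

A general $b$-dimensional subspace $V'\subseteq V$ meets $\Sigma(f)$ only in $0$, and $f|_{V'}$ defines a smooth hypersurface by Bertini's theorem. As in \cite{Starr}, consider the map
\[
\Hom(\CC^q,V')\to S^d(\CC^q)^*,\qquad\varphi\mapsto f\circ\varphi.
\]
By Theorem~\ref{thm:starr} with $N=b-1$ and $k=q-1$, its fiber over $0$ has a component of dimension $bq-\binom{q+d-1}{d}$. This is the dimension of the source minus that of the target, so the map is open at a general point of that component. Its image thus contains a neighborhood of $0$. The image is also stable under scaling, so it contains $I_q$.
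\end{proof}

\section{Symmetric border subrank and isotropic subspaces}

To prove Theorem~\ref{thm:iso} we put a degeneration into Smith normal form. This way of studying border subrank comes from the generalized Hilbert--Mumford criterion of \cite{BCDR}.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $q:=\bQ_s(f)$ and identify $V$ with $\CC^n$. By curve selection there is an $n\times q$ matrix $\varphi(t)$ over $\CC((t))$ with $f\circ\varphi(t)=I_q+O(t)$. It has rank $q$. Otherwise its kernel would contain a vector $v(t)\in\CC[[t]]^q$ with $v(0)\neq0$, and the derivative of $I_q$ in the direction $v(0)$ would vanish identically. Hence
\[
\varphi(t)=\alpha(t)\cdot\operatorname{diag}(t^{w_1},\dots,t^{w_q})\cdot\beta(t),
\]
where the $w_i$ are integers, $\beta(t)\in\GL_q(\CC[[t]])$, and $\alpha(t)$ is a matrix over $\CC[[t]]$ with $\alpha(0)$ injective. Put $g:=I_q\circ\beta(0)^{-1}$ and $h:=f\circ\alpha(0)$. Then
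\[
(f\circ\alpha(t))(t^{w_1}x_1,\dots,t^{w_q}x_q)=g(x)+O(t).
\]
Give $x_i$ the weight $w_i$ and compare coefficients. We find that $g$ has no monomial of positive weight, $h$ has no monomial of negative weight, and $g$ and $h$ agree in weight zero. Decompose $\CC^q=E_-\oplus E_0\oplus E_+$ according to the signs of the $w_i$. Then
\begin{equation}\label{eq:weights}
h(v_-+v_0)=h(v_0)=g(v_0)=g(v_0+v_+)
\end{equation}
for all $v_-\in E_-$, $v_0\in E_0$ and $v_+\in E_+$.

In particular, $E_+$ is isotropic for $g$. As $g$ is a unit tensor in suitable coordinates, Proposition~\ref{prop:unit}(2) provides an isotropic subspace $\Pi$ for $g$ with $\dim\Pi=\lfloor q/2\rfloor$ and $\Pi\cap E_+=0$. The space $\Pi\cap(E_0\oplus E_+)$ has dimension at least $\lfloor q/2\rfloor-\dim E_-$, and it projects isomorphically onto a subspace $\Pi_0\subseteq E_0$. By \eqref{eq:weights}, $h$ vanishes on $E_-\oplus\Pi_0$. The image of this space under $\alpha(0)$ is isotropic for $f$ and has dimension at least $\lfloor q/2\rfloor$.
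\end{proof}

\section{General sums of powers}\label{sec:waring}

The proof of Theorem~\ref{thm:waring} has three steps. We first show that if a linear form $\ell$ moves in a large family, then the tangent space to the Veronese cone at $\ell^d$ cannot stay close to a fixed space of small dimension. We then deduce the upper bounds, and finally prove the lower bounds. The first step is in the spirit of the classical differential arguments of Palatini and Terracini on secant varieties.

\subsection{Moving tangent spaces}

\begin{lem}\label{lem:moving}
Let $W$ be a vector space of dimension $q$, let $m\geq1$, and let $A\subseteq S^dW$ be a subspace with $\dim A\leq mq$. Let $C\subseteq W$ be an irreducible subvariety of dimension $c$. Then there is an $\ell\in C$ with
\[
\dim(A+\ell^{d-1}W)\geq\dim A+c-\rho_m-2.
\]
\end{lem}

\begin{proof}
We may assume that $c>\rho_m+2$. For $\ell\in C$ put
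\[
M(\ell):=\{w\in W\mid\ell^{d-1}w\in A\}.
\]
On some smooth dense open subset $C^\circ\subseteq C\setminus\{0\}$, these spaces have constant dimension $\delta$ and form a vector bundle. For $\ell\in C^\circ$ we have $\dim(A+\ell^{d-1}W)=\dim A+q-\delta$. So we need an upper bound on $\delta$, and we may assume $\delta\geq1$.

Fix $\ell\in C^\circ$, let $T\subseteq W$ be the tangent space to $C$ at $\ell$, and put $M:=M(\ell)$. A bar denotes the image in $\overline W:=W/\CC\ell$ or in $S^d\overline W$. Given $u\in T$ and $w\in M$, choose analytic arcs $\ell(t)=\ell+tu+O(t^2)$ in $C^\circ$ and $w(t)\in M(\ell(t))$ with $w(0)=w$. Then $\overline A$ contains
\[
\overline{\ell(t)}^{\,d-1}\,\overline{w(t)}=t^{d-1}\,\overline u^{\,d-1}\,\overline w+O(t^d)
\]
for all small $t$, so it contains $\overline u^{\,d-1}\overline w$. The powers $\overline u^{\,d-1}$ span $S^{d-1}\overline T$, and hence
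\[
S^{d-1}\overline T\cdot\overline M\subseteq\overline A.
\]

Choose a basis of $\overline W$ and a monomial order. At least $c-1$ variables occur as leading terms of elements of $\overline T$, and at least $\delta-1$ occur as leading terms of elements of $\overline M$. Every product of $d-1$ variables of the first kind and one of the second kind is a leading monomial of an element of $\overline A$. A monomial comes from at most $d!$ ordered tuples of variables, so
\[
(c-1)^{d-1}(\delta-1)\leq d!\dim A\leq\rho_m^{d-1}q.
\]
Using $\rho_m<c-1\leq q$, we get
\[
\delta-1\leq\frac{q\rho_m}{c-1}=\rho_m+(q-c+1)\frac{\rho_m}{c-1}\leq\rho_m+q-c+1.
\]
Thus $q-\delta\geq c-\rho_m-2$.
\end{proof}

\subsection{An upper bound}

\begin{prop}\label{prop:section}
Let $1\leq m\leq R$, let $U\subseteq\CC^R$ be a general subspace of dimension $m$, and put $F:=I_R|_U$.
\begin{enumerate}
\item For $q=\iso(F)$ we have $q\,(2q+R-2m)\leq R(\rho_m+2)$.
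\item For $q=Q_s(F)$ we have $q\,(q+R-2m)\leq R(\rho_m+2)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Chevalley's theorem, both $\iso(F)$ and $Q_s(F)$ are constant for general $U$. We may assume $q\geq1$. Put $W:=(\CC^q)^*$. We treat the two cases together, setting $(g,\sigma):=(0,q^2)$ in case (1) and $(g,\sigma):=(I_q,0)$ in case (2). The claim is then
\begin{equation}\label{eq:goal}
q\,(q+R-2m)+\sigma\leq R(\rho_m+2).
\end{equation}

Let $Z\subseteq W^R$ be the variety of injective linear maps $\varphi=(\ell_1,\dots,\ell_R):\CC^q\to\CC^R$ with $\sum_i\ell_i^d=g$. The variety of pairs $(\varphi,U)$ with $\varphi\in Z$ and $\im\varphi\subseteq U$ has dimension $\dim Z+(m-q)(R-m)$. It dominates the Grassmannian $\Gr(m,R)$. Its nonempty fibers have dimension at least $\sigma$, because in case (1) the group $\GL_q$ acts freely on them. Hence $Z$ has an irreducible component $Y$ with
\begin{equation}\label{eq:dimY}
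\dim Y\geq q(R-m)+\sigma.
\end{equation}

Let $A_0:=\sum_{j=1}^q(\partial g/\partial x_j)\cdot W\subseteq S^dW$. It has dimension $q^2-\sigma$; in case (2) this uses $d\geq3$. For $(\ell_1,\dots,\ell_i)\in W^i$ put
\[
A_i:=A_0+\ell_1^{d-1}W+\dots+\ell_i^{d-1}W.
\]
At a point of $Y$, differentiating $g=\sum_i\ell_i^d$ shows that $A_0\subseteq\sum_i\ell_i^{d-1}W$. So $A_R$ is the image of the differential of the map $(\ell_1,\dots,\ell_R)\mapsto\sum_i\ell_i^d$. The tangent space to $Y$ lies in the kernel of this differential. By \eqref{eq:dimY}, at every point of $Y$ we have
\begin{equation}\label{eq:dimA}
\dim A_R\leq Rq-\dim Y\leq mq-\sigma.
\end{equation}

We now bound $\dim A_R$ from below, exposing the $\ell_i$ one at a time. Let $Y_i\subseteq W^i$ be the closure of the projection of $Y$ to the first $i$ factors, and let $\alpha_i$ be the maximum of $\dim A_i$ on $Y_i$. This maximum is attained at the general point, so $\alpha_i\leq mq$ by \eqref{eq:dimA}. Over a general point of $Y_{i-1}$ we have $\dim A_{i-1}=\alpha_{i-1}$, and the fiber of $Y_i\to Y_{i-1}$ has an irreducible component $C\subseteq W$ of dimension $\dim Y_i-\dim Y_{i-1}$. Lemma~\ref{lem:moving}, applied to $A_{i-1}$ and $C$, yields
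\[
\alpha_i-\alpha_{i-1}\geq\dim Y_i-\dim Y_{i-1}-\rho_m-2.
\]
Summing over $i=1,\dots,R$ and using \eqref{eq:dimY} and \eqref{eq:dimA}, we arrive at
\[
mq-\sigma\ \geq\ \alpha_R\ \geq\ (q^2-\sigma)+\bigl(q(R-m)+\sigma\bigr)-R(\rho_m+2).
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{A lower bound}

We follow the differential method of \cite{DMZ} and \cite[\S3]{BDNS}. In place of the Hochster--Laksov theorem we use the Alexander--Hirschowitz theorem \cite{AH}, in the following form. If $\dim W=q\geq6$ and $kq\geq\binom{q+d-1}{d}$, then general $\lambda_1,\dots,\lambda_k\in W$ satisfy $\sum_i\lambda_i^{d-1}W=S^dW$.

\begin{prop}\label{prop:AH}
Suppose that $R\geq2n$, $q\geq6$ and $(n-q)q\geq\binom{q+d-1}{d}$. Then a general sum of $R$ powers on $V$ has symmetric subrank at least $q$.
\end{prop}

\begin{proof}
Write $V=\CC^q\oplus\CC^{n-q}$ with coordinates $(x,y)$. Choose general linear forms $\lambda_1,\dots,\lambda_{n-q}$ on $\CC^q$ and put
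\[
f_0:=I_q(x)+\sum_{i=1}^{n-q}\bigl((\lambda_i(x)+y_i)^d-\lambda_i(x)^d\bigr).
\]
This is a sum of at most $R$ powers, and $f_0(x,0)=I_q(x)$. The substitution $y_i=t\,w_i(x)$, with linear forms $w_i$, has derivative $d\sum_i\lambda_i^{d-1}w_i$ at $t=0$. So the map $\varphi\mapsto f_0\circ\varphi$ is a submersion at the inclusion $\CC^q\to V$. By the implicit function theorem, $Q_s(f)\geq q$ for all $f$ near $f_0$. The set of tuples $(\ell_1,\dots,\ell_R)$ with $Q_s(\sum_i\ell_i^d)\geq q$ thus has nonempty Euclidean interior. Being constructible, it contains a dense Zariski-open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waring}]
The map $(\ell_1,\dots,\ell_R):V\to\CC^R$ identifies $f$ with the restriction of $I_R$ to a general $n$-dimensional subspace. So Proposition~\ref{prop:section} applies with $m=n$.

(1) The lower bound is Proposition~\ref{prop:unit}(1). Put $u:=2\iso(f)-(2n-R)$. If $u>0$, then Proposition~\ref{prop:section}(1) gives $u^2\leq2R(\rho_n+2)$, so $u=O(n^{d/(2d-2)})$. Now apply Theorem~\ref{thm:iso}.

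(2) By Proposition~\ref{prop:section}, both $Q_s(f)$ and $\iso(f)$ are at most $R(\rho_n+2)/(R-2n)$. Together with Theorem~\ref{thm:iso}, this gives the upper bounds. For fixed $0<\eta<1$ and large $n$, the number $q=\lfloor(1-\eta)\rho_n\rfloor$ satisfies the hypotheses of Proposition~\ref{prop:AH}. This gives the lower bound.

(3) Let $q:=\lfloor(dn-R)/(d-1)\rfloor$ and assume $q\geq1$. Then $q\leq n$ and $R-q\leq d(n-q)$. So we can partition $\{q+1,\dots,R\}$ into sets $S_1,\dots,S_d$ of size at most $n-q$. Any $n$ of the $\ell_i$ are linearly independent. Hence there are maps $\varphi_j:\CC^q\to V$ such that $\ell_i\circ\varphi_j$ is the $i$-th coordinate for $i\leq q$ and is zero for $i\in S_j$. These maps satisfy \eqref{eq:subrank} with $r=q$.
\end{proof}

\section{Forms with large subrank and small symmetric border subrank}

We now construct the forms of Theorem~\ref{thm:upper}. We add to the unit tensor $d$ general forms, each of which can be removed by a substitution in a single argument. A symmetric substitution has to remove almost all of them at once, and this confines it to a general linear section of the unit tensor. The last claim rests on a relative version of the dimension count in \cite{DMZ} and \cite[\S3.1]{BDNS}.

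\begin{lem}\label{lem:count}
Let $f_0\in S^dV^*$, and let $\psi_j:V\to W_j$ be linear maps for $j=1,\dots,k$. For general $(h_1,\dots,h_k)\in H:=\prod_jS^dW_j^*$, the form $f:=f_0+\sum_jh_j\circ\psi_j$ has the following property. If $\varphi:\CC^s\to V$ is linear, $f\circ\varphi\in\{0,I_s\}$, and $\psi_j\circ\varphi$ is injective for some $j$, then $s\leq\rho_n$.
\end{lem}

\begin{proof}
Fix $j$, an integer $s$ with $\rho_n<s\leq n$, and $g\in\{0,I_s\}$. Consider the variety of tuples $(\varphi,h_1,\dots,h_k)$ such that $\psi_j\circ\varphi$ is injective and $f\circ\varphi=g$. Once $\varphi$ and the $h_l$ with $l\neq j$ are given, the restriction of $h_j$ to an $s$-dimensional subspace is prescribed. So this variety has dimension at most
\[
ns+\dim H-\binom{s+d-1}{d}\leq\dim H+ns-\frac{s^d}{d!}<\dim H,
\]
and it does not dominate $H$. There are only finitely many choices of $j$, $s$ and $g$.
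\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume first that $r\geq n/2$. Put $c:=n-r$ and write $V=\CC^r\oplus\CC^c$. For linear maps $L_1,\dots,L_d:\CC^r\to\CC^c$ and forms $h_1,\dots,h_d$ on $\CC^c$, let $\psi_j(x,y):=y-L_jx$ and
\begin{equation}\label{eq:extremal}
f(x,y):=I_r(x)+\sum_{j=1}^dh_j(y-L_jx).
\end{equation}
Put $\varphi_j(x):=(x,L_jx)$. The polarization of $h_j\circ\psi_j$ vanishes whenever its $j$-th argument lies in $\ker\psi_j=\im\varphi_j$. Hence $\varphi_1,\dots,\varphi_d$ satisfy \eqref{eq:subrank}, and $Q(f)\geq r$.

Next we choose the data. Let $U\subseteq\CC^r$ be a general subspace of dimension $m:=\max\{r-(d-1)c,0\}$, and put $q:=\iso(I_r|_U)$. Take $L_d=0$, and take $L_1,\dots,L_{d-1}$ with common kernel $U$. Then $\bigcap_j\ker\psi_j=U\oplus0$, and on this space $f$ equals $I_r|_U$. Take $(h_1,\dots,h_d)$ general.

Let $\Lambda$ be isotropic for $f$. Applying Lemma~\ref{lem:count} to a complement of $\Lambda\cap\ker\psi_j$ in $\Lambda$, we see that $\psi_j|_\Lambda$ has rank at most $\rho_n$. So $\Lambda\cap(U\oplus0)$ has codimension at most $d\rho_n$ in $\Lambda$, and
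\begin{equation}\label{eq:isof}
\iso(f)\leq q+d\rho_n.
\end{equation}
The forms satisfying \eqref{eq:isof} make up an open set, because Grassmannians are complete. The family \eqref{eq:extremal} is irreducible, and it contains a smooth member, namely $I_n$. We may therefore replace $f$ by a smooth member of the family that satisfies \eqref{eq:isof}.

Put $u:=2q-\max\{\tau,0\}$. Theorem~\ref{thm:iso} gives
\[
\bQ_s(f)\leq\max\{\tau,0\}+u+2d\rho_n+1,
\]
and $\rho_n=O(r^{1/(d-1)})$ because $n\leq2r$. It remains to bound $u$ when $u>0$. In that case $m\geq1$, so $2m-r=\tau$. For either sign of $\tau$, Proposition~\ref{prop:section}(1) with $R=r$ gives
\[
u\,(u+|\tau|)=2q\,(2q-\tau)\leq2r(\rho_r+2).
\]
Thus $u=O(r^{d/(2d-2)})$ in all cases, and $u\leq2\varepsilon^{-1}(\rho_r+2)$ if $|\tau|\geq\varepsilon r$.

Finally, assume that $r<n/2$, and carry out the construction in $2r$ variables. Then $m=0$, so $\bQ_s(f)\leq2d\rho_{2r}+1$. Regarding $f$ as a form in $n$ variables changes neither $Q(f)$ nor $\bQ_s(f)$.
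\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $r:=\lceil\alpha n\rceil$, so that $\tau=((2d-1)\alpha-(2d-2))n+O(1)$. Since $\alpha\neq\frac{2d-2}{2d-1}$, there is an $\varepsilon\in(0,1]$ with $|\tau|\geq\varepsilon r$ for all large $n$. Theorem~\ref{thm:lower} gives the lower bounds for $Q_s$, and Theorem~\ref{thm:upper} gives the upper bounds for $\bQ_s$. As $Q_s\leq\bQ_s$, both sets of bounds hold for both quantities.
\end{proof}

\section{Gaps between symmetric subrank and symmetric border subrank}

The examples in this section are linear in certain variables. Sending these variables to infinity suppresses terms that no actual substitution can remove.

\subsection{A gap of the largest order}

\begin{proof}[Proof of Theorem~\ref{thm:border}(1)]
Let $h$ be a general form in the variables $x_1,\dots,x_k$, $y_1,\dots,y_k$, and put
\[
f:=\sum_{i=1}^kz_i\,\frac{x_i^d-y_i^d}{x_i-y_i}+h(x,y).
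\]
The substitution $(x_i,y_i,z_i)\mapsto(tx_i,\,ty_i,\,t^{1-d}(x_i-y_i))$ transforms $f$ into
\[
\sum_{i=1}^k(x_i^d-y_i^d)+t^dh(x,y).
\]
Hence $\bQ_s(f)\geq2k$.

Let $\psi$ be the projection $(x,y,z)\mapsto(x,y)$. Every monomial of $f$ has degree at least $d-1\geq2$ in $(x,y)$, so $\ker\psi\subseteq\Sigma(f)$. If $f\circ\varphi=I_q$, then $\psi\circ\varphi$ is injective by Lemma~\ref{lem:birch}, and $q\leq\rho_n$ by Lemma~\ref{lem:count}.
\end{proof}

\subsection{The pairs \texorpdfstring{$(d,r)$}{(d,r)} without a gap}

\begin{proof}[Proof of Theorem~\ref{thm:border}(2)]
For the three listed pairs, the implication is \cite[Theorem 1.7]{BDNS}. For every other pair, consider the form
\[
f:=z\,x^{d-1}+y_1^d+\dots+y_{r-1}^d+p(x,y)
\]
in $r+1$ variables, where
\[
p:=
\begin{cases}
x^3y_1^{d-3}&\text{if $r=2$ and $d\geq5$},\\
x\,y_1^{d-2}y_2&\text{if $r\geq3$ and $d\geq4$},\\
x\,y_1(y_2+y_3)&\text{if $r\geq4$ and $d=3$}.
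\end{cases}
\]
Substituting $(x,z)\mapsto(tx,t^{1-d}x)$ and letting $t\to0$ shows that $\bQ_s(f)\geq r$. The $z$-axis lies in $\Sigma(f)$, so $\bQ_s(f)=r$ by Lemma~\ref{lem:birch}.

Suppose that $f\circ\varphi=I_r$. By Lemma~\ref{lem:birch}, $\im\varphi$ is a hyperplane that does not contain the $z$-axis, so it has an equation $z=\lambda(x,y)$. Hence there are linear forms $\ell_i(y)$ and scalars $b_i$ with
\begin{equation}\label{eq:section}
P:=\lambda\,x^{d-1}+y_1^d+\dots+y_{r-1}^d+p=\sum_{i=1}^r(\ell_i(y)+b_ix)^d.
\end{equation}

\textbf{Case 1: $r=2$.} By \eqref{eq:section}, the second-order partial derivatives of $P$ span a space of dimension at most $2$. But since $d\geq5$, the derivatives $\partial_{y_1}^2P$, $\partial_x^2P$ and $\partial_x\partial_{y_1}P$ vanish along $x=0$ to order exactly $0$, $1$ and $2$, respectively. So they are linearly independent, a contradiction.

\textbf{Case 2: $r\geq3$.} Comparing the coefficients of $x^0$ and $x^1$ in \eqref{eq:section} gives
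\[
\sum_{i=1}^r\ell_i^d=\sum_{j=1}^{r-1}y_j^d\qquad\text{and}\qquad d\sum_{i=1}^rb_i\ell_i^{d-1}=p/x.
\]
Differentiating the first identity, we see that the span of $\ell_1^{d-1},\dots,\ell_r^{d-1}$ contains the $r$ linearly independent forms $y_1^{d-1},\dots,y_{r-1}^{d-1},p/x$. So these forms are a basis of it. Hence for some $i$ we have
\[
\ell_i^{d-1}=\gamma\cdot p/x+\sum_j\gamma_jy_j^{d-1}\qquad\text{with }\gamma\neq0.
\]
Every variable that occurs in $p/x$ then occurs in $\ell_i$. If $d\geq4$, it follows that $\ell_i^{d-1}$ contains the monomial $y_1y_2^{d-2}$. If $d=3$, it follows that $\ell_i^2$ contains $y_2y_3$. In neither case does this monomial occur on the right-hand side, a contradiction.

Therefore $Q_s(f)<r$.
\end{proof}

\end{document}
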